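\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),ref=\roman*}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\hkr}{hkr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
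\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\HH}{\mathrm{HH}_{\oplus}}

\title[Invariance of the Atiyah class]{A short proof of the invariance of the Atiyah class under weak equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seol proved that weak equivalences between differential graded (DG) manifolds of positive amplitude preserve the cohomology of tensor fields, the Atiyah class and the Todd class. We give a short proof based on the inverse function theorem and partitions of unity. It applies directly to any weak equivalence, and it reproves along the way the theorem of Behrend--Liao--Xu that such a morphism induces a quasi-isomorphism on functions.
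\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper gives an elementary proof of the main theorem of Seol~\cite{Seol} on the Atiyah and Todd classes of DG manifolds of positive amplitude.

These DG manifolds are finite-dimensional models for derived manifolds~\cite{BLX1,Car}. Each has a classical locus, and a tangent complex at every point of that locus. Behrend, Liao and Xu~\cite{BLX1} call a morphism a weak equivalence if it is bijective on classical loci and induces quasi-isomorphisms of tangent complexes. Weakly equivalent models present the same derived manifold, so one wants to know which constructions respect weak equivalences.

The Atiyah class originates in complex geometry~\cite{Ati}. Its version for a DG manifold $(\cM,Q)$, studied by Mehta, Sti\'enon and Xu~\cite{MSX}, is represented by the Lie derivative of an affine connection along $Q$. The Todd class is a power series in it. Write $\cT^{p,q}(\cM)$ for the complex of $(p,q)$-tensor fields, with differential $\cL_Q$. Seol's result is the following.

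\begin{introthm}[Theorems~\ref{thm:tensor}, \ref{thm:atiyah} and~\ref{thm:todd}]\label{thm:A}
A weak equivalence $\Psi:(\cM,Q)\to(\cN,R)$ of DG manifolds of positive amplitude induces isomorphisms
\[
\Psi_\sharp:H^\bullet(\cT^{p,q}(\cM))\to H^\bullet(\cT^{p,q}(\cN)),\qquad p,q\geq 0.
\]
They carry the Atiyah and Todd classes of $(\cM,Q)$ to those of $(\cN,R)$.
\end{introthm}

We also recover the application given in~\cite{Seol}. As there, it relies on the Duflo--Kontsevich-type theorem of Liao, Sti\'enon and Xu~\cite{LSX1,LSX2}, which plays no part in Theorem~\ref{thm:A}.

\begin{introthm}[Theorem~\ref{thm:HH}]\label{thm:B}
Such a weak equivalence induces an isomorphism of Gerstenhaber algebras $\HH^\bullet(\cM,Q)\cong\HH^\bullet(\cN,R)$ on Hochschild cohomology of the second kind.
\end{introthm}

The proof of Theorem~\ref{thm:A} in~\cite{Seol} starts from two substantial theorems of Behrend, Liao and Xu: DG manifolds of positive amplitude form a category of fibrant objects~\cite{BLX1}, and weak equivalences are quasi-isomorphisms on functions~\cite{BLX2}. The first reduces the problem to acyclic linear fibrations. The kernel of the tangent map is then split into acyclic pieces by explicit changes of frame, and this construction is dualised. Pullbacks and tensor products are handled by a flatness lemma, derived from the homotopy invariance of graded vector bundles.

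We use none of these steps, and assume neither of the two theorems. Their place is taken by a single statement.

\begin{introthm}[Theorem~\ref{thm:comparison}]\label{thm:C}
Let $\Psi:(\cM,Q)\to(\cN,R)$ be a weak equivalence, and let $\cE$ and $\cF$ be DG vector bundles over $\cM$ and $\cN$. If a morphism $\Psi^*\cF\to\cE$ is a quasi-isomorphism on the fibre at each classical point, then $\Gamma(\cF)\to\Gamma(\cE)$ is a quasi-isomorphism.
\end{introthm}

The argument consists of three observations. First, if $u$ and $Qu$ belong to a coordinate system at a classical point, then setting both to zero does not change the cohomology of germs of functions. After finitely many such cancellations, the germ of a weak equivalence becomes an isomorphism. Second, sections of a DG vector bundle are linear functions on its shifted dual, which has positive amplitude once the shift is large. So the case of functions already implies Theorem~\ref{thm:C}, and this gives $\Psi_\sharp$ for all $(p,q)$ at once. Third, for any morphism and any two affine connections, the Atiyah cocycles differ by the coboundary of the second fundamental form of the morphism.

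Several ingredients have earlier sources. From~\cite{Seol} we take the maps $\alpha$ and $\beta$ that compare tensor fields, the separate treatment of classical and non-classical points, and the degree argument for the Todd class. For the structure sheaves, Theorem~\ref{thm:C} is the theorem of~\cite{BLX2} quoted above; see~\cite{Car} for its converse and~\cite[\S2.5]{CK} for the algebraic setting. The closest local results are the structure theorem for \'etale fibrations in~\cite{BLX2} and the minimal charts of Amorim and Tu~\cite{AT}. Both are obtained by homotopy transfer, whereas we only take quotients. Cancelling pairs of generators is a familiar device from Sullivan's minimal models~\cite[\S14]{FHT}. The passage between DG modules and total spaces is standard~\cite{MSX}, and so is the second fundamental form of a map~\cite{ES}.

Cattaneo and Jiang~\cite[\S2]{CJ} have shortened the treatment of duals, but they quote both the flatness lemma and the result on tangent maps from~\cite{Seol}. Seol also mentions independent work in progress by Chen, Liao, Xiang and Xu, which we have not seen.

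\section*{Notation}
The ground field is $\RR$, and manifolds are Hausdorff, second countable and of finite dimension. Elements of graded objects are taken to be homogeneous, $|a|$ is the degree of $a$, and the Koszul sign rule applies. The shift $[k]$ lowers degrees by $k$, and $S$ denotes the graded symmetric algebra. A superscript on an algebra denotes a degree; on an ideal it denotes a power.

\section{DG manifolds and their germs}

This section fixes the definitions in the local form that we need.

\subsection{Germs and weak equivalences}

A \textbf{DG manifold of positive amplitude} $(\cM,Q)$ consists of a manifold $M$, a sheaf $\cA$ of graded $\cO_M$-algebras, and a derivation $Q$ of $\cA$ of degree $1$ with $Q^2=0$. Locally, $\cA$ must have the form $\cO_M\otimes S(W)$, where $W$ is finite-dimensional and lies in negative degrees. Since $\cA^0=\cO_M$ and $\cA^1=0$, the operator $Q$ is $\cO_M$-linear. All DG manifolds below have positive amplitude.

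Let $(\cN,R)$ be a second one, with base $N$ and structure sheaf $\cB$. A morphism $\Psi:(\cM,Q)\to(\cN,R)$ is a smooth map $f:M\to N$ together with a map of sheaves of DG algebras $\Psi^*:f^{-1}\cB\to\cA$ that is pullback along $f$ in degree $0$.

A point $x\in M$ is \textbf{classical} if all elements of $Q(\cA_x^{-1})$ vanish at $x$. The classical points form a closed set $Z(\cM)\subset M$, and $f$ maps $Z(\cM)$ into $Z(\cN)$.

\begin{definition}
A \textbf{graded germ} is an algebra $A=C^\infty_0(\RR^n)\otimes S(W)$, where $C^\infty_0(\RR^n)$ is the ring of germs of smooth functions at $0$ and $W$ is as above. We denote its maximal graded ideal by $\fm_A$, and put
\[
\ol A=\fm_A/\fm_A^2 .
\]
A morphism $\psi:B\to A$ of graded germs is a map of graded algebras which, in degree $0$, is pullback along a smooth map germ preserving the origin. It induces a linear map $\ol\psi:\ol B\to\ol A$.

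A \textbf{DG germ} is a graded germ with a derivation $Q$ of degree $1$ such that $Q^2=0$ and $Q(\fm_A)\subset\fm_A$. In this case $\ol A$ is a finite-dimensional complex. Morphisms of DG germs are required to commute with the differentials. Such a morphism $\psi$ is \textbf{\'etale} if $\ol\psi$ is a quasi-isomorphism.
\end{definition}

For a DG germ $A$, let $Z(A)$ be the germ at $0$ of the zero set of the finitely generated ideal $Q(A^{-1})\subset A^0$. A morphism $B\to A$ induces a continuous map germ $Z(A)\to Z(B)$. The stalk $\cA_x$ at a classical point is a DG germ, and $Z(\cA_x)$ is the germ of $Z(\cM)$ at $x$.

\begin{definition}[\cite{BLX1}]\label{defn:WE}
A morphism $\Psi$ is a \textbf{weak equivalence} if $f:Z(\cM)\to Z(\cN)$ is bijective and $\Psi^*:\cB_{f(x)}\to\cA_x$ is \'etale for every $x\in Z(\cM)$.
\end{definition}

This is the definition used in~\cite{BLX1,Seol}, written dually. Indeed, if $\cM$ is presented by a bundle $(M,L,\lambda)$ of curved $L_\infty[1]$ algebras, then $\ol{\cA_x}=T_x^\vee M\oplus L_x^\vee$. Its differential is the linear part of $Q$, so it is the dual of the tangent complex $T_xM\to L^1_x\to L^2_x\to\cdots$, naturally in $\cM$.

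The coordinates of $\RR^n$ and a basis of $W$ form a \textbf{coordinate system} of a graded germ. We use the same term for their images under any isomorphism of graded germs. We recall the graded inverse function theorem.

\begin{lemma}\label{lem:IFT}
Let $\psi:B\to A$ be a morphism of graded germs.
\begin{enumerate}
\item\label{it:iso} If $\ol\psi$ is bijective, then $\psi$ is an isomorphism.
\item\label{it:coord} Elements of $\fm_A$ whose classes form a basis of $\ol A$ are a coordinate system.
\item\label{it:onto} If $\ol\psi$ is surjective, then so is $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:iso}) By the usual inverse function theorem, $\psi$ identifies $B^0$ with $A^0$ through a germ of a diffeomorphism. Let $J_A$ and $J_B$ be the ideals of elements of negative degree. The map $J_B/J_B^2\to J_A/J_A^2$ of finite free $A^0$-modules is invertible at the origin, hence invertible. So are its symmetric powers $J_B^k/J_B^{k+1}\to J_A^k/J_A^{k+1}$. These filtrations are finite in each degree, so $\psi$ is bijective.

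(\ref{it:coord}) Any finite family in $\fm_A$ defines, by substitution, a morphism $C\to A$ from a graded germ with coordinates of the same degrees. Apply~(\ref{it:iso}) to it.

(\ref{it:onto}) Choose a family in $\fm_B$ that maps to a basis of $\ol A$. The resulting composite $C\to B\to A$ is an isomorphism by~(\ref{it:iso}).
\end{proof}

\subsection{Tangent and cotangent bundles}

A \textbf{DG vector bundle} over $(\cM,Q)$ is a sheaf $\cE$ of DG $\cA$-modules that is locally free of finite rank as a graded module. We write $D$ for its differential and $\Gamma(\cE)$ for its complex of global sections. Its \textbf{fibre} at a classical point $x$ is the finite-dimensional complex $\cE|_x=\cE_x/\fm_{\cA_x}\cE_x$. Taking fibres commutes with duals and tensor products. The pullback $\Psi^*\cF=\cA\otimes_{f^{-1}\cB}f^{-1}\cF$ of a DG vector bundle over $\cN$ has fibre $\cF|_{f(x)}$ at $x$.

The tangent bundle $T\cM$ is the sheaf of derivations of $\cA$, with differential $\cL_Q=[Q,-]$. Its dual $T^\vee\cM$ receives a cochain map $d:\cA\to T^\vee\cM$ of degree $0$, given by $\langle X,da\rangle=X(a)$. Local coordinates $z_i$ give a local frame $dz_i$. Hence $d$ induces an isomorphism of complexes $\ol{\cA_x}\cong T^\vee\cM|_x$ at each classical point.

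A morphism $\Psi$ induces two mutually dual maps of DG vector bundles,
\[
\Psi_*:T\cM\to\Psi^*T\cN,\qquad \Psi^\star:\Psi^*T^\vee\cN\to T^\vee\cM,
\]
determined by $\Psi^\star(1\otimes db)=d(\Psi^*b)$. On fibres, $\Psi^\star$ is the map $\ol{\cB_{f(x)}}\to\ol{\cA_x}$. Therefore, if $\Psi$ is a weak equivalence,
\begin{equation}\label{eq:fibres}
\Psi^\star|_x\text{ and }\Psi_*|_x\text{ are quasi-isomorphisms for all }x\in Z(\cM).
\end{equation}

\section{Sections and weak equivalences}

We first treat arbitrary DG vector bundles, and then specialise to tensor fields.

\subsection{DG vector bundles and weak equivalences}

\begin{theorem}\label{thm:comparison}
Let $\Psi:(\cM,Q)\to(\cN,R)$ be a weak equivalence, let $\cE$ and $\cF$ be DG vector bundles over $\cM$ and $\cN$, and let $\phi:\Psi^*\cF\to\cE$ be a morphism of DG vector bundles. Suppose that $\phi|_x:\cF|_{f(x)}\to\cE|_x$ is a quasi-isomorphism for every $x\in Z(\cM)$. Then
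\[
\Gamma(\cF)\to\Gamma(\cE),\qquad s\mapsto\phi(1\otimes s),
\]
is a quasi-isomorphism.
\end{theorem}

We deduce this from a statement about germs of functions, proved in the next subsection. Call a morphism of DG germs $B\to A$ an \textbf{equivalence} if it is a quasi-isomorphism and $Z(A)\to Z(B)$ is a homeomorphism of germs. Equivalences have the two-out-of-three property, as do \'etale morphisms.

\begin{proposition}\label{prop:local}
Every \'etale morphism of DG germs is an equivalence.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Fix $x\in Z(\cM)$. Let $A$, $E$ be the stalks of $\cA$, $\cE$ at $x$, and let $B$, $F$ be the stalks of $\cB$, $\cF$ at $f(x)$. Choose $k$ so large that the free modules $E[k]$ and $F[k]$ have bases in negative degrees. Then $S_A(E[k])$ and $S_B(F[k])$ are DG germs, and $\phi$ defines a morphism
\begin{equation}\label{eq:sym}
S_B(F[k])\to S_A(E[k]).
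\end{equation}
The differentials and the morphism preserve the decomposition into symmetric powers. In particular,
\begin{equation}\label{eq:symbar}
\ol{S_B(F[k])}=\ol B\oplus\cF|_{f(x)}[k],\qquad \ol{S_A(E[k])}=\ol A\oplus\cE|_x[k]
\end{equation}
as complexes, and the hypotheses say that~\eqref{eq:sym} is \'etale. By Proposition~\ref{prop:local} it is a quasi-isomorphism. Hence so is its direct summand $F[k]\to E[k]$. In terms of cohomology sheaves, $f^{-1}\cH^\bullet(\cF)\to\cH^\bullet(\cE)$ is an isomorphism over $Z(\cM)$.

If $x$ is not classical, then $Q\xi$ is a unit for some $\xi\in\cA_x^{-1}$. Dividing $\xi$ by this unit, we get $Q\xi=1$. Every cocycle $e\in\cE_x$ is then equal to $D(\xi e)$. So $\cH^\bullet(\cE)$ vanishes outside the closed set $Z(\cM)$. Moreover, $D$ is $\cO_M$-linear, and partitions of unity make $\Gamma$ exact on $\cO_M$-modules. The same applies to $\cF$, so
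\[
H^\bullet(\Gamma(\cE))=\Gamma\big(Z(\cM),\cH^\bullet(\cE)\big),\qquad
H^\bullet(\Gamma(\cF))=\Gamma\big(Z(\cN),\cH^\bullet(\cF)\big).
\]
Finally, the bijection $f:Z(\cM)\to Z(\cN)$ is a local homeomorphism by Proposition~\ref{prop:local}, hence a homeomorphism. It therefore identifies the two spaces of sections.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

The following lemma removes two coordinates from a DG germ.

\begin{lemma}\label{lem:cancel}
Let $(A,Q)$ be a DG germ, and let $u\in\fm_A$ satisfy $v:=Qu\notin\fm_A^2$. Put $I=uA+vA$. Then $A/I$ is a DG germ with $\dim\ol{A/I}=\dim\ol A-2$, and the projection $A\to A/I$ is an \'etale equivalence.
\end{lemma}

\begin{proof}
The ideal $I$ is stable under $Q$, and $|u|\leq-1$ because $v\neq0$. Since $Q(\fm_A^2)\subset\fm_A^2$, the classes of $u$ and $v$ in $\ol A$ are both nonzero. They span a two-dimensional acyclic subcomplex. By Lemma~\ref{lem:IFT}, $u$ and $v$ extend to a coordinate system, and $A/I$ is the germ in the remaining coordinates (by Hadamard's lemma, if $|v|=0$). The complex $\ol{A/I}$ is the quotient of $\ol A$ by that acyclic subcomplex, so the projection is \'etale.

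The ideal defining $Z(A/I)$ is the image of $Q(A^{-1})$ in $A^0/(I\cap A^0)$. Here $I\cap A^0$ is $Q(uA^0)$ if $|u|=-1$, and zero otherwise. In both cases it lies in $Q(A^{-1})$, so $Z(A/I)=Z(A)$.

It remains to show that $I$ is acyclic. Let $z\in I$ be a cocycle.

\emph{Case $|u|=-1$.} Write $z=ua+vb$. After subtracting $Q(ub)=vb-uQb$, we may assume that $z\in uA$. Then $uz=0$ because $u$ is odd, and so $vz=Q(uz)=0$. The coordinate $v$ has degree $0$, so it is not a zero divisor. Thus $z=0$.

\emph{Case $|u|\leq-2$.} Consider the derivations $h=u\,\partial/\partial v$ and $\varepsilon=Qh+hQ$. They satisfy
\[
h(A)\subset I,\qquad \varepsilon(A)\subset I,\qquad \varepsilon(u)=u,\qquad \varepsilon(v)=v.
\]
By the Leibniz rule, $\varepsilon$ acts on $I^k/I^{k+1}$ as multiplication by $k$. So if $z\in I^k$ with $k\geq1$, then
\[
z-\tfrac1k\,Q(hz)=z-\tfrac1k\,\varepsilon(z)\in I^{k+1}.
\]
Thus $z$ is cohomologous in $I$ to an element of $I^k$ for every $k$. Since $u$ and $v$ both have negative degree, $I^k$ lies in degrees at most $-k$. For $k>-|z|$, that element is zero.
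\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $\psi:(B,R)\to(A,Q)$ be \'etale. We use induction on $\dim\ol A+\dim\ol B$. If $\ol\psi$ is bijective, then $\psi$ is an isomorphism by Lemma~\ref{lem:IFT}.

Suppose that $\ol\psi$ is not surjective. As it is surjective on cohomology, the differential of $\ol A$ is nonzero. So Lemma~\ref{lem:cancel} applies to some $u\in\fm_A$. The composite $B\to A\to A/I$ is \'etale, hence an equivalence by induction. Therefore $\psi$ is an equivalence.

Suppose that $\ol\psi$ is surjective but not injective. Its kernel is a nonzero acyclic complex, so there is $u\in\fm_B$ with $\psi(u)\in\fm_A^2$ and $Ru\notin\fm_B^2$. By Lemma~\ref{lem:IFT}, $\psi$ is surjective, and hence $\psi(\fm_B^2)=\fm_A^2$. Changing $u$ by an element of $\fm_B^2$, we may assume that $\psi(u)=0$. Then $\psi(Ru)=0$ as well, and $\psi$ factors into morphisms of DG germs
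\[
B\to B/(u,Ru)\to A .
\]
The first is an \'etale equivalence by Lemma~\ref{lem:cancel}. So the second is \'etale, hence an equivalence by induction. Again $\psi$ is an equivalence.
\end{proof}

\subsection{Tensor fields and weak equivalences}

For a morphism $\Psi:(\cM,Q)\to(\cN,R)$ and integers $p,q\geq0$, put
\[
\cT^{p,q}(\Psi)=\Gamma\big((T^\vee\cM)^{\otimes q}\otimes(\Psi^*T\cN)^{\otimes p}\big),
\qquad \cT^{p,q}(\cM)=\cT^{p,q}(\id_\cM).
\]
Following~\cite{Seol}, consider the cochain maps
\[
\cT^{p,q}(\cM)\xrightarrow{\ \alpha\ }\cT^{p,q}(\Psi)\xleftarrow{\ \beta\ }\cT^{p,q}(\cN)
\]
given by $\alpha(s)=(\id\otimes\Psi_*^{\otimes p})(s)$ and $\beta(t)=((\Psi^\star)^{\otimes q}\otimes\id)(1\otimes t)$.

\begin{theorem}\label{thm:tensor}
If $\Psi$ is a weak equivalence, then $\alpha$ and $\beta$ are quasi-isomorphisms. The isomorphisms
\[
\Psi_\sharp:=H(\beta)^{-1}\circ H(\alpha):H^\bullet(\cT^{p,q}(\cM))\to H^\bullet(\cT^{p,q}(\cN))
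\]
satisfy $(\Phi\Psi)_\sharp=\Phi_\sharp\Psi_\sharp$ for composable weak equivalences $\Phi$ and $\Psi$.
\end{theorem}

\begin{proof}
By~\eqref{eq:fibres} and the K\"unneth formula over $\RR$, the bundle maps $\id\otimes\Psi_*^{\otimes p}$ and $(\Psi^\star)^{\otimes q}\otimes\id$ are quasi-isomorphisms on the fibres at classical points. Apply Theorem~\ref{thm:comparison} to the first, with the weak equivalence $\id_\cM$, and to the second, with the weak equivalence $\Psi$.

For the last assertion, define $\alpha':\cT^{p,q}(\Psi)\to\cT^{p,q}(\Phi\Psi)$ by applying $\Phi_*$ to the vector factors. Define $\beta':\cT^{p,q}(\Phi)\to\cT^{p,q}(\Phi\Psi)$ by pulling back and applying $\Psi^\star$ to the covector factors. The chain rule gives $\alpha_{\Phi\Psi}=\alpha'\alpha_\Psi$ and $\beta_{\Phi\Psi}=\beta'\beta_\Phi$. Also $\beta'\alpha_\Phi=\alpha'\beta_\Psi$, since the two operations act on different factors. On cohomology, it follows that
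\[
\beta_{\Phi\Psi}\Phi_\sharp\Psi_\sharp=\beta'\alpha_\Phi\Psi_\sharp=\alpha'\beta_\Psi\Psi_\sharp=\alpha'\alpha_\Psi=\alpha_{\Phi\Psi}.\qedhere
\]
\end{proof}

Both $\alpha$ and $\beta$ commute with permutations of like factors, so $\Psi_\sharp$ restricts to isomorphisms for differential forms and for polyvector fields. On forms, it is the inverse of pullback.

\begin{remark}
The map $\Psi_\sharp$ is the isomorphism constructed in~\cite{Seol}. For isomorphisms and acyclic linear fibrations the definitions coincide, and so by functoriality they agree for all acyclic fibrations. In general, \cite{Seol} writes $\Psi=\pi\circ i$ with $\rho\circ i=\id$, where $\pi$ and $\rho$ are acyclic fibrations, and uses $\pi_\sharp\rho_\sharp^{-1}$. By Theorem~\ref{thm:tensor}, this equals $\pi_\sharp i_\sharp=\Psi_\sharp$.
\end{remark}

\section{Characteristic classes and Hochschild cohomology}

\subsection{The Atiyah and Todd classes}

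A \textbf{connection} on a DG vector bundle $\cE$ over $\cM$ is an $\RR$-linear sheaf map $\nabla:\cE\to T^\vee\cM\otimes\cE$ of degree $0$ with $\nabla(ae)=da\otimes e+a\nabla e$. Connections exist by partitions of unity. Since $d$ is a cochain map,
\[
\At^\nabla:=[D,\nabla]=D\circ\nabla-\nabla\circ D
\]
is $\cA$-linear. It is a cocycle of degree $1$ in $\Gamma(\Hom(\cE,T^\vee\cM\otimes\cE))$.

A connection on $T\cM$ is called affine. In that case $\At^\nabla$ lies in $\cT^{1,2}(\cM)$; as a bilinear map, it is
\[
(X,Y)\mapsto[Q,\nabla_XY]-\nabla_{[Q,X]}Y-(-1)^{|X|}\nabla_X[Q,Y].
\]
Two connections differ by a tensor, so the class $\at_{(\cM,Q)}=[\At^\nabla]\in H^1(\cT^{1,2}(\cM))$ does not depend on $\nabla$. This is the \textbf{Atiyah class}~\cite{MSX}.

\begin{theorem}\label{thm:atiyah}
Every morphism $\Psi:(\cM,Q)\to(\cN,R)$ satisfies
\[
\alpha(\at_{(\cM,Q)})=\beta(\at_{(\cN,R)})\quad\text{in }H^1(\cT^{1,2}(\Psi)).
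\]
In particular, if $\Psi$ is a weak equivalence, then $\Psi_\sharp(\at_{(\cM,Q)})=\at_{(\cN,R)}$.
\end{theorem}

\begin{proof}
Choose any affine connections $\nabla^\cM$ and $\nabla^\cN$. Let $\widetilde\nabla$ be the pullback connection on $\Psi^*T\cN$. It is determined by
\[
\widetilde\nabla(1\otimes Y)=(\Psi^\star\otimes\id)(1\otimes\nabla^\cN Y)
\]
for local vector fields $Y$ on $\cN$. Pullback of sections and $\Psi^\star$ commute with the differentials. Hence the identity
\[
[D,\widetilde\nabla]=(\Psi^\star\otimes\id)\circ\Psi^*\At^{\nabla^\cN}
\]
holds on the sections $1\otimes Y$, and therefore everywhere by $\cA$-linearity.

Now consider the second fundamental form
\[
\Sigma=(\id\otimes\Psi_*)\circ\nabla^\cM-\widetilde\nabla\circ\Psi_*:\ T\cM\to T^\vee\cM\otimes\Psi^*T\cN .
\]
In $\Sigma(aX)$ the two terms $da\otimes\Psi_*X$ cancel. So $\Sigma$ is $\cA$-linear, that is, $\Sigma\in\cT^{1,2}(\Psi)$. Since $\Psi_*$ is a cochain map, the coboundary of $\Sigma$ is
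\begin{align*}
[D,\Sigma]&=(\id\otimes\Psi_*)\circ\At^{\nabla^\cM}-(\Psi^\star\otimes\id)\circ\Psi^*\At^{\nabla^\cN}\circ\,\Psi_*\\
&=\alpha(\At^{\nabla^\cM})-\beta(\At^{\nabla^\cN}).\qedhere
\end{align*}
\end{proof}

Let $\Omega^k(\cM)=\Gamma(\Lambda^kT^\vee\cM)$, graded by internal degree and equipped with the differential $\cL_Q$. Regard $\At^\nabla$ as a $1$-form with values in endomorphisms of $T\cM$. The \textbf{Todd class}~\cite{MSX} is
\[
\td_{(\cM,Q)}=\left[\Ber\left(\frac{\At^\nabla}{1-e^{-\At^\nabla}}\right)\right]\in\prod_{k\geq0}H^k(\Omega^k(\cM)).
\]

\begin{theorem}\label{thm:todd}
If $\Psi:(\cM,Q)\to(\cN,R)$ is a weak equivalence, then $\Psi_\sharp(\td_{(\cM,Q)})=\td_{(\cN,R)}$.
\end{theorem}

\begin{proof}
We repeat the degree count of~\cite[\S3.1]{Seol}. Functions and the $1$-forms $dz_i$ have non-positive degree, so $\Omega^k(\cM)$ vanishes in degree $k$ for $k\geq1$. Thus $\td_{(\cM,Q)}=1$, and likewise $\td_{(\cN,R)}=1$. Clearly $\Psi_\sharp(1)=1$.
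\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\subsection{Application to Hochschild cohomology}

Let $\HH^\bullet(\cM,Q)$ be the cohomology of the direct sum total complex of polydifferential operators on $\cM$. Its differential is the sum of the Hochschild differential and the Gerstenhaber bracket with $Q$. Let $\cT_{\mathrm{poly}}(\cM)=\bigoplus_{p}\Gamma(S^p(T\cM[-1]))$ be the complex of polyvector fields, with the wedge product and the Schouten bracket. Liao, Sti\'enon and Xu proved that, for every finite-dimensional DG manifold, the twisted Hochschild--Kostant--Rosenberg map
\begin{equation}\label{eq:duflo}
\hkr\circ\td_{(\cM,Q)}^{1/2}:H^\bullet(\cT_{\mathrm{poly}}(\cM))\to\HH^\bullet(\cM,Q)
\end{equation}
is an isomorphism of Gerstenhaber algebras; see~\cite[Theorem~4.3]{LSX1} and~\cite{LSX2}.

\begin{theorem}\label{thm:HH}
A weak equivalence $\Psi:(\cM,Q)\to(\cN,R)$ induces an isomorphism of Gerstenhaber algebras $\HH^\bullet(\cM,Q)\to\HH^\bullet(\cN,R)$.
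\end{theorem}

\begin{proof}
As in~\cite{Seol}, we conjugate $\Psi_\sharp$ by~\eqref{eq:duflo}. On polyvector fields, $\alpha$ and $\beta$ are multiplicative. So we need only show that $\Psi_\sharp$ preserves the Schouten bracket. For this we use the standard correspondence between cotangent bundles.

Fix a large odd integer $k$. Let $\cX$, $\cC$ and $\cY$ be the DG manifolds with structure sheaves $S(T\cM[k])$, $S(\Psi^*T\cN[k])$ and $S(T\cN[k])$. Their classical loci are $Z(\cM)$, $Z(\cM)$ and $Z(\cN)$. The maps $\alpha$ and $\beta$ define morphisms
\[
\cX\xleftarrow{\ a\ }\cC\xrightarrow{\ b\ }\cY,
\]
which are weak equivalences by~\eqref{eq:fibres} and~\eqref{eq:symbar}. Put $\sigma=b_\sharp a_\sharp^{-1}$.

The DG manifolds $\cX$ and $\cY$ are shifted cotangent bundles, and their canonical symplectic forms $\omega_\cX$ and $\omega_\cY$ are cocycles. Up to even changes of degree, their functions are the polyvector fields, their Poisson brackets are the Schouten brackets, and $\sigma$ acts on classes of functions as $\Psi_\sharp$. In local coordinates $z_i$ on $\cM$ and $w_j$ on $\cN$, the chain rule gives
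\[
\sum_i dz_i\cdot\Psi_*(\partial/\partial z_i)=\sum_j d(\Psi^*w_j)\cdot(1\otimes\partial/\partial w_j).
\]
That is, the two Liouville forms have the same pullback to $\cC$. Hence $a^*\omega_\cX=b^*\omega_\cY$, and $\sigma[\omega_\cX]=[\omega_\cY]$.

For any weak equivalence $\Phi$, the map $\Phi_\sharp$ commutes with $d$, because on forms it is inverse to pullback. It also respects the contraction of a vector field with a form. Indeed, let $X$ and $Y$ be cocycles such that $\Phi_*X-1\otimes Y$ is a coboundary, and let $\eta$ be a form on the target that is a cocycle. Then
\[
\iota_X\Phi^*\eta-\Phi^*\iota_Y\eta=\Phi^\star\big(\iota_{\Phi_*X-1\otimes Y}(1\otimes\eta)\big)
\]
is a coboundary.

Thus $\sigma$ respects $d$, contractions and the symplectic classes. Up to a sign fixed by the parities, the Poisson bracket of two classes $F$ and $G$ is $\iota_XdG$, where $X$ is the unique class of vector fields with $\iota_X[\omega]=dF$. Therefore $\sigma$ preserves the bracket.
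\end{proof}

\end{document}
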